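\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\sq}{\sqrt{-1}}
\newcommand{\p}{\partial}
\newcommand{\bp}{\bar\partial}
\newcommand{\ddb}{\sqrt{-1}\,\partial\bar\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sF}{\mathscr F}
\newcommand{\sS}{\mathscr S}
\newcommand{\sW}{\mathscr W}

\begin{document}
\title{Chern scalar curvature by Perron's method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of X.~Yang's theorem that positive (resp.\ negative)
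Chern scalar curvature occurs on a compact complex manifold $X$ exactly when
$K_X$ (resp.\ $K_X^{-1}$) fails to be pseudo-effective. The proof rests on Sard's
theorem and one lower envelope. It uses no Hahn--Banach argument, no Gauduchon
metric and no elliptic equation. Adding the existence of Gauduchon metrics, we
recover the classification of their total scalar curvatures. We also obtain
positive total scalar curvature in every conformal class when $\dim X\geq 2$,
without the Gauduchon or Calabi conjectures.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This note concerns the possible signs of the Chern scalar curvature on a compact
connected complex manifold $X$ of complex dimension $n$.

The link between this sign and the canonical bundle goes back to Yau \cite{Yau},
who showed that a K\"ahler metric of positive total scalar curvature forces
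$\kappa(X)=-\infty$. Heier--Wong \cite{HW} deduced uniruledness in the projective
case, and Chiose--R\u{a}sdeaconu--\c{S}uvaina \cite{CRS} characterized uniruled
Moishezon manifolds by the total scalar curvature of Gauduchon metrics. The
general case was settled by Yang \cite[Theorems~1.3 and~1.1]{Y1} in the following
two theorems. We write $\sF(\omega)$ for the total Chern scalar curvature of
$\omega$, and $\sW$ for the set of Gauduchon metrics on $X$.

\begin{theorem}[Yang]\label{scalar}
These three conditions on $X$ are equivalent:
\begin{enumerate}
\item $K_X$ (resp.\ $K_X^{-1}$) is not pseudo-effective;
\item some Hermitian metric has everywhere positive (resp.\ negative) Chern
scalar curvature;
\item some $\omega\in\sW$ has $\sF(\omega)>0$ (resp.\ $\sF(\omega)<0$).
\end{enumerate}
\end{theorem}

\begin{theorem}[Yang]\label{table}
Let $n\geq2$. The set $\sF(\sW)$ is always one of the following:
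\begin{enumerate}
\item $\R$, exactly when both $K_X$ and $K_X^{-1}$ fail to be pseudo-effective;
\item $\R^{>0}$, exactly when $K_X^{-1}$ is pseudo-effective and not unitary flat;
\item $\R^{<0}$, exactly when $K_X$ is pseudo-effective and not unitary flat;
\item $\{0\}$, exactly when $K_X$ is unitary flat.
\end{enumerate}
\end{theorem}

\noindent The hypothesis $n\geq 2$ is implicit in \cite{Y1}. It is needed because
$\sF$ is constant on a curve.

The proof in \cite{Y1} goes from (1) to (2) in Theorem~\ref{scalar} by way of (3).
Lamari's duality lemma \cite[Lemme~3.3]{La} supplies a positive $\p\bp$-closed
$(n-1,n-1)$-form, Michelsohn's root \cite{Mi} turns it into a Gauduchon metric,
and the solution of a linear elliptic equation gives the conformal factor. The
way back uses Gauduchon's existence theorem \cite{Ga}. The other treatments we
know of also rest on Lamari's lemma, and prove it by Hahn--Banach separation;
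see \cite{Y2}, \cite[Appendix]{Xi} and \cite{DP}.

We go from (1) to (2) directly, through the next statement.

\begin{theorem}\label{key}
Let $\alpha$ be a smooth closed real $(1,1)$-form on $X$. Its Bott--Chern class
fails to be pseudo-effective if and only if, for some $f\in C^\infty(X,\R)$, the
form $\alpha+\ddb f$ has a negative eigenvalue at every point.
\end{theorem}

\noindent This statement is also due to Yang \cite{Y2}, who obtained it
\emph{from} the results of \cite{Y1}. Our contribution is an independent proof.
Its starting point is that a negative eigenvalue survives when one rounds off
the minimum of two functions whose graphs cross transversally. Perron's method
then runs within the class of smooth functions. The resulting envelope is either
the potential of a positive current or identically $-\infty$, and in the second
case compactness gives $f$.

Linear algebra and an explicit rescaling turn $f$ into a metric as in
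Theorem~\ref{scalar}(2). Gauduchon's theorem enters only for the assertions
about $\sW$. Lamari's lemma for closed $(1,1)$-forms comes out as a consequence
(Proposition~\ref{sign}).

\begin{remark}
The tools have a history. Rounding off corners while keeping one eigenvalue of a
given sign is the case $q=n$ of the Diederich--Forn{\ae}ss smoothing of $q$-convex
functions with corners \cite{DF}; Lemma~\ref{round} is a variant of it with an
obstacle. The envelope argument follows the pattern of Ishii's version of
Perron's method \cite{Is}. For the duality between plurisubharmonic functions
and functions with one eigenvalue of prescribed sign, see S{\l}odkowski \cite{Sl}
and Harvey--Lawson \cite{HL}. Lower envelopes of supersolutions on compact
K\"ahler manifolds were used by Guedj--Lu--Zeriahi \cite{GLZ}. We prove below
everything that we need from these sources.
\end{remark}

Finally, \cite[Theorem~1.7]{Y1} produces a Hermitian metric with $\sF>0$ whenever
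$n\geq2$, conformally K\"ahler if $X$ is K\"ahler. The proof there uses the
solutions of the Gauduchon conjecture \cite{STW} and of the Calabi conjecture.
One integration by parts gives more.

\begin{theorem}\label{total}
If $n\geq2$, then $\sF$ is unbounded above on every conformal class of Hermitian
metrics on $X$.
\end{theorem}

\section{Preliminaries}

\subsection{Curvature}
For a Hermitian metric $\omega=\sq\, g_{i\bar j}\,dz^i\wedge d\bar z^j$, set
\[
\Ric(\omega)=-\ddb\log\det(g_{i\bar j}),\qquad s_\omega=\tr_\omega\Ric(\omega),
\]
\[
\sF(\omega)=\int_X s_\omega\,\omega^n=n\int_X\Ric(\omega)\wedge\omega^{n-1}.
\]
The form $\Ric(\omega)$ is the curvature of the induced metric on $K_X^{-1}$, and
\begin{equation}\label{ric}
\Ric(\omega)=\Ric(\omega_0)-\ddb\log(\omega^n/\omega_0^n)
\end{equation}
for any other metric $\omega_0$. We call $\omega$ \emph{Gauduchon} if
$\p\bp\omega^{n-1}=0$. The following theorem is trivial for $n=1$.

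\begin{theorem}[Gauduchon \cite{Ga}]\label{gauduchon}
Every conformal class of Hermitian metrics on $X$ contains a Gauduchon metric.
\end{theorem}

\subsection{Pseudo-effective classes}
We count the constant $-\infty$ as plurisubharmonic (psh). Let $\alpha$ be a
smooth closed real $(1,1)$-form, let $[\alpha]$ be its class modulo
$\ddb\, C^\infty(X,\R)$, and write
\[
\alpha_f=\alpha+\ddb f.
\]
A function $v:X\to[-\infty,\infty)$ is \emph{$\alpha$-psh} if $\rho+v$ is psh
whenever $\rho$ is a smooth local solution of $\ddb\rho=\alpha$. The class
$[\alpha]$ is \emph{pseudo-effective} if some $\alpha$-psh function is not
identically $-\infty$. As $X$ is connected, this is the same as asking that
$\alpha_v\geq0$ as a current for some $v\in L^1(X)$; see \cite[Ch.~I, \S5]{De}.
A line bundle is pseudo-effective (resp.\ unitary flat) when the class of its
curvature form is pseudo-effective (resp.\ zero).

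We use the standard description of psh functions by test functions
(cf.\ \cite[Proposition~1.3]{EGZ}), and recall its proof.

\begin{lemma}\label{test}
An upper semicontinuous function $v:V\to[-\infty,\infty)$ on an open set
$V\subset\C^n$ is psh if and only if $\ddb\varphi(x)\geq0$ whenever $\varphi$ is
smooth near $x$ and $v-\varphi$ has a finite local maximum at $x$.
\end{lemma}

\begin{proof}
Let $v$ be psh. If $\ddb\varphi(x)$ is negative in some direction, then the
means of $v-\varphi$ over small circles about $x$ in that direction exceed its
value at $x$. So $x$ is not a local maximum.

Suppose $v$ is not psh. Then there are a closed disc $D\subset V$ in a complex
line and a harmonic polynomial $H$ on that line, with $v\leq H$ on $\p D$ and
$v>H$ somewhere in $D$. Choose affine coordinates $(z_1,z')$ in which the closed
unit polydisc $Q$ lies in $V$ and $D=Q\cap\{z'=0\}$. For small $\eps>0$, the
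function $w=v-H(z_1)+\eps|z_1|^2$ satisfies $M:=\max_Dw>\max_{\p D}w$. The
compact set $\p Q\cap\{w\geq M\}$ therefore misses $\{z'=0\}$, so
$w-A|z'|^2<M$ on $\p Q$ for large $A$. Thus, for
$\varphi=H-\eps|z_1|^2+A|z'|^2$, the maximum of $v-\varphi$ on $Q$ is finite and
is attained in the interior. But $\varphi_{1\bar1}=-\eps<0$.
\end{proof}

\section{A lower envelope of smooth functions}

Fix $\alpha$ as in Theorem~\ref{key}. For $f\in C^\infty(X,\R)$ let
\[
P(f)=\{x\in X:\ \alpha_f(x)\geq0\}.
\]
This set is compact and does not change when a constant is added to $f$. We are
looking for $f$ with $P(f)=\emptyset$. Put
\[
\sS=\{f\in C^\infty(X,\R):\ f>0\text{ on }P(f)\},\qquad u=\inf_{f\in\sS}f.
\]
The function $u:X\to[-\infty,\infty)$ is upper semicontinuous, and $u\leq0$
because $\sS$ contains the positive constants.

\begin{lemma}\label{round}
Let $f\in\sS$, and let $g\in C^\infty(X,\R)$ be positive on
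$P(g)\cap\{g\leq f\}$. For every $\delta>0$ there is $h\in\sS$ with
$h\leq\min(f,g)+\delta$.
\end{lemma}

\begin{proof}
By Sard's theorem, $f-g$ has a regular value $c\in(0,\delta)$. Replacing $g$ by
$g+c$ preserves the hypothesis. So we may assume that $0$ is a regular value of
$w=f-g$, and look for $h\in\sS$ with $h\leq\min(f,g)$. The functions
\[
h_k=-\frac1k\log\bigl(e^{-kf}+e^{-kg}\bigr)\leq\min(f,g)
\]
converge uniformly to $\min(f,g)$. With $t_k=(1+e^{kw})^{-1}$ we have
$dh_k=t_k\,df+(1-t_k)\,dg$ and $dt_k=-kt_k(1-t_k)\,dw$, so
\[
\alpha_{h_k}=t_k\alpha_f+(1-t_k)\alpha_g-k\,t_k(1-t_k)\,\sq\,\p w\wedge\bp w.
\]
Suppose that no $h_k$ belongs to $\sS$. Then there are points $x_k$ with
$h_k(x_k)\leq0$ and
\begin{equation}\label{bad}
t_k\alpha_f+(1-t_k)\alpha_g\ \geq\ k\,t_k(1-t_k)\,\sq\,\p w\wedge\bp w\ \geq\ 0
\qquad\text{at }x_k.
\end{equation}
Along a subsequence, $x_k\to x$ and $t_k(x_k)\to t\in[0,1]$. Note that
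$\min(f,g)(x)\leq0$.

If $t=1$, then $w(x)\leq0$, so $f(x)\leq0$; and $x\in P(f)$ by \eqref{bad}. This
contradicts $f\in\sS$.

If $t=0$, then likewise $g(x)\leq f(x)$, $g(x)\leq0$ and $x\in P(g)$. This
contradicts the hypothesis on $g$.

If $0<t<1$, then $kw(x_k)$ is bounded, so $w(x)=0$. Dividing \eqref{bad} by $k$
and passing to the limit gives $\p w(x)=0$, hence $dw(x)=0$. This contradicts
the regularity of the value $0$.
\end{proof}

\begin{lemma}\label{compare}
Let $g\in C^\infty(X,\R)$.
\begin{enumerate}
\item If $u<g$ on a compact set $K$, then some $f\in\sS$ satisfies $f<g$ on $K$.
\item If $u<g$ on $P(g)$, then $u<g$ on $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The open sets $\{f<g\}$, $f\in\sS$, cover $K$. Hence
$\min(f_1,\dots,f_m)<g$ on $K$ for finitely many $f_j\in\sS$. Any two members of
$\sS$ satisfy the hypothesis of Lemma~\ref{round}; apply it $m-1$ times with
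small $\delta$.

(2) By (1) there are $f\in\sS$ and $\eps>0$ with $f<g-\eps$ on $P(g)$. Then
$P(g-\eps)\cap\{g-\eps\leq f\}$ is empty, so Lemma~\ref{round} applies to $f$ and
$g-\eps$. Letting $\delta\to0$ gives $u\leq g-\eps$.
\end{proof}

\begin{proof}[The proof of Theorem \ref{key}]
Suppose $[\alpha]$ is pseudo-effective, and let $v\not\equiv-\infty$ be
$\alpha$-psh. For any smooth $f$, a maximum point of $v-f$ lies in $P(f)$, by
Lemma~\ref{test}. So $P(f)$ is never empty.

For the converse, we first show that \emph{$u$ is always $\alpha$-psh}. Let
$\varphi$ be smooth near $x$, and let $u-\varphi$ have a finite local maximum at
$x$. By Lemma~\ref{test}, we must check that $\alpha_\varphi(x)\geq0$. Add to
$\varphi$ a constant and $|z|^4$, in coordinates centred at $x$. This leaves
$\alpha_\varphi(x)$ unchanged, and arranges that $\varphi(x)=u(x)$ and
$\varphi>u$ on $U\setminus\{x\}$ for a neighbourhood $U$ of $x$. Take
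$\chi\in C_c^\infty(U,[0,1])$ equal to $1$ near $x$, and set
\[
g=\chi\varphi+(1-\chi).
\]
Since $u\leq0$, we have $u<g$ on $X\setminus\{x\}$, while $u(x)=g(x)$.
Lemma~\ref{compare}(2) forces $x\in P(g)$, that is, $\alpha_\varphi(x)\geq0$.

Now suppose $[\alpha]$ is not pseudo-effective. Then $u\equiv-\infty$, and
Lemma~\ref{compare}(1) gives $f\in\sS$ with $f<0$ on $X$. As $f>0$ on $P(f)$,
the set $P(f)$ is empty.
\end{proof}

\section{The sign of the scalar curvature}

We pass from eigenvalues to traces by a familiar observation (a more general
form is in \cite[\S2]{Y2}).

\begin{lemma}\label{trace}
If a smooth real $(1,1)$-form $\beta$ has a negative eigenvalue at every point,
then $\tr_\omega\beta<0$ on $X$ for some Hermitian metric $\omega$.
\end{lemma}

\begin{proof}
At a given point, diagonalize $\beta$ and give a large weight to a negative
direction. This yields a positive matrix $(g^{i\bar j})$ with
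$g^{i\bar j}\beta_{i\bar j}<0$ at the point, hence nearby. The inequality is
linear in the dual metric $(g^{i\bar j})$, so these local dual metrics can be
patched by a partition of unity.
\end{proof}

\begin{proof}[The proof of Theorem \ref{scalar}, $(1)\Leftrightarrow(2)$]
Let $\sigma=1$ in the positive case and $\sigma=-1$ in the negative case. Fix a
metric $\omega_0$, and let $\alpha=-\sigma\Ric(\omega_0)$, a curvature form of
$K_X^{\sigma}$. By \eqref{ric},
\begin{equation}\label{volume}
\omega^n=e^{\sigma f}\omega_0^n\quad\Longrightarrow\quad
\sigma s_\omega=-\tr_\omega\alpha_f.
\end{equation}
Assume (1). Theorem~\ref{key} and Lemma~\ref{trace} give $f$ and $\omega$ with
$\tr_\omega\alpha_f<0$. This inequality persists when $\omega$ is multiplied by
a positive function, so we may arrange $\omega^n=e^{\sigma f}\omega_0^n$. Then
$\sigma s_\omega>0$.

Conversely, if $\sigma s_\omega>0$, define $f$ by
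$\omega^n=e^{\sigma f}\omega_0^n$. By \eqref{volume}, $\alpha_f$ has a negative
eigenvalue everywhere, and Theorem~\ref{key} gives (1).
\end{proof}

We turn to Gauduchon metrics. For a smooth closed real $(1,1)$-form $\alpha$ and
$\omega\in\sW$, set
\[
I_\alpha(\omega)=\int_X\alpha\wedge\omega^{n-1}.
\]
By Stokes' theorem, $I_\alpha$ depends only on $[\alpha]$. In particular,
$\sF=nI_{\Ric(\omega_0)}$ on $\sW$, by \eqref{ric}.

\begin{proposition}\label{sign}
\leavevmode
\begin{enumerate}
\item If $[\alpha]$ is pseudo-effective and nonzero, then $I_\alpha>0$ on $\sW$.
\item If $[\alpha]$ is not pseudo-effective, then $I_\alpha(\omega)<0$ for some
$\omega\in\sW$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $v\not\equiv-\infty$ be $\alpha$-psh. Since $\p\bp\omega^{n-1}=0$, the
number $I_\alpha(\omega)$ is the mass of the positive measure
$\alpha_v\wedge\omega^{n-1}$. If it vanishes, then the positive current
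$\alpha_v$ is zero. Its local potentials are then pluriharmonic, so $v$ is
smooth and $[\alpha]=0$.

(2) Take $f$ and $\omega$ with $\tr_\omega\alpha_f<0$, by Theorem~\ref{key} and
Lemma~\ref{trace}. By Theorem~\ref{gauduchon} we may rescale $\omega$ to be
Gauduchon. Then $nI_\alpha(\omega)=\int_X(\tr_\omega\alpha_f)\,\omega^n<0$.
\end{proof}

\begin{proof}[The proof of Theorem \ref{scalar}, $(1)\Leftrightarrow(3)$]
For $\alpha=-\sigma\Ric(\omega_0)$ we have $\sigma\sF=-nI_\alpha$ on $\sW$. By
Proposition~\ref{sign}, this takes a positive value exactly when $[\alpha]$ is
not pseudo-effective.
\end{proof}

\begin{proof}[The proof of Theorem \ref{table}]
Let $\alpha=\Ric(\omega_0)$, so that $\sF=nI_\alpha$. The set $\sW$ is nonempty by
Theorem~\ref{gauduchon}. Since
$I_\alpha(\lambda\omega)=\lambda^{n-1}I_\alpha(\omega)$ and $n\geq2$, the image
$I_\alpha(\sW)$ is stable under multiplication by positive numbers.

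If $[\alpha]=0$, the image is $\{0\}$. If $[\alpha]\neq0$ and $[\alpha]$
(resp.\ $-[\alpha]$) is pseudo-effective, the image is $\R^{>0}$
(resp.\ $\R^{<0}$), by Proposition~\ref{sign}(1).

If neither class is pseudo-effective, Proposition~\ref{sign}(2) gives
$\omega_\pm\in\sW$ with $I_\alpha(\omega_\pm)=\pm1$ after scaling. It remains to
attain the value $0$, which we do as in \cite{Y1}. The positive form
$\omega_+^{n-1}+\omega_-^{n-1}$ equals $\omega^{n-1}$ for a Hermitian metric
$\omega$ \cite{Mi}. Indeed, in coordinates this is an equation
$(\det g)\,g^{-1}=B$ with $B>0$, whose unique positive solution is
$g=(\det B)^{1/(n-1)}B^{-1}$. Then $\omega\in\sW$ and $I_\alpha(\omega)=0$, so the
image is $\R$.

The four hypotheses cover all possibilities and lead to four different images.
Hence each of the four implications is an equivalence.
\end{proof}

\begin{remark}
The last proof works for every $\alpha$, so it also gives the version of
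Theorem~\ref{table} for Bott--Chern classes \cite[Theorem~3.4]{Y1}.
\end{remark}

\section{Large total scalar curvature in a conformal class}

As in the Riemannian setting, a rapidly oscillating conformal factor makes the
total scalar curvature large. The integration by parts below is the one in
\cite[\S6]{Y1}. We keep the gradient term, which is discarded there.

\begin{proof}[The proof of Theorem \ref{total}]
Let $\omega$ be any Hermitian metric, and put $m=n-1\geq1$. We have
$\Ric(e^f\omega)=\Ric(\omega)-n\ddb f$ and
\[
-e^{mf}\ddb f=m\,e^{mf}\sq\,\p f\wedge\bp f-\frac1m\ddb e^{mf}.
\]
Stokes' theorem therefore gives
\begin{align*}
\sF(e^f\omega)={}&\int_Xe^{mf}\Bigl(n\Ric(\omega)\wedge\omega^m
-\frac{n^2}{m}\ddb\omega^m\Bigr)\\
&+n^2m\int_Xe^{mf}\sq\,\p f\wedge\bp f\wedge\omega^m.
\end{align*}
When $|f|\leq1$, the first integral is at least $-C$, with $C$ depending only on
$\omega$. Fix a nonconstant $\psi\in C^\infty(X,\R)$, and add the resulting
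estimates for $f=\sin k\psi$ and $f=\cos k\psi$:
\[
\sF(e^{\sin k\psi}\omega)+\sF(e^{\cos k\psi}\omega)\ \geq\
-2C+e^{-m}k^2\int_X\sq\,\p\psi\wedge\bp\psi\wedge\omega^m.
\]
The right side tends to $+\infty$ with $k$.
\end{proof}

\end{document}
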